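\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\C{{\mathcal C}}
\def\O{{\mathcal O}}
\def\e{{\mathbf e}}
\DeclareMathOperator{\pd}{pd}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{define}{Definition}

\title{Logarithmic sheaves of deformed Weyl arrangements of types $G_2$ and $E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the minimal free resolution of the logarithmic bundle of every deformation $\A^{[-j,k+j]}$ of the Weyl arrangement of type $G_2$. This completes the computation in rank two and proves the conjecture of Abe, Faenzi and Vall\`es in that rank. We then show that the conjecture fails for simply laced root systems: for $E_8$ and $k=4$, the projective dimension exceeds the predicted value.
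\end{abstract}

\maketitle

\section*{Introduction}

Let $\Phi$ be an irreducible crystallographic root system of rank $m$, with positive roots $\Phi^+$ and Coxeter number $\eta$. Given integers $k$ and $j$, consider the arrangement in $\P^m$:
\[
\A=\A_\Phi^{[-j,k+j]}=\{z=0\}\cup\bigl\{\{\alpha=sz\}\mid \alpha\in\Phi^+,\ s\in\Z,\ -j\le s\le k+j\bigr\}.
\]
Let $S$ be the coordinate ring of $\P^m$ over $\R$. The derivations of $S$ that kill the equation of $\A$ form a module $D_0(\A)$, graded by the degree of the coefficients. Its sheafification is the \textit{logarithmic sheaf} $T_\A$.

For $k\in\{0,1\}$ and $j\ge0$ this module is free, by Yoshinaga \cite{Y}. The main theorem of Abe, Faenzi and Vall\`es \cite{AFV} gives its resolution for $\Phi=A_2$ and all $k\ge2$. They conjectured that, for every $\Phi$, $k\ge1$ and $j\ge0$, with $\B=\A_\Phi^{[-j-1,k+j+1]}$:
\begin{enumerate}[i)]
\item $T_\A$ and $T_\B(\eta)$ have equal graded Betti numbers;
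\item so do $T_\A$ and $T_\A^\vee(-\eta(k+2j+1))$;
\item $\pd D_0(\A)=\min(m-1,k-1)$;
\item in type $A$ the resolution is linear.
\end{enumerate}
Abe and Faenzi \cite{AF} have since found the resolution for $B_2$ and all $k$, and for $A_3$ and $k=2$. They also proved iii) for simply laced $\Phi$ and $k=2$.

\medskip

We treat the remaining root system of rank two, $G_2$. The answer requires some notation. Write $k=2\kappa+e\ge2$ with $e\in\{0,1\}$. Put $\pi(p,r)=1$ if $e=0$ and $p+r$ is odd, and $\pi(p,r)=0$ otherwise. For $v\ge1-e$, set $\rho_v=9v+10e-6$ and:
\begin{align*}
r_v&=\max\{1\le r\le\kappa\mid r=1\ \text{ or }\ \rho_v-r\in\Z_{\ge0}\setminus\{1,2,5\}\},\\
p_v&=\max\{p\le\kappa\mid 2p+\pi(p,r_v)\le v+r_v\}.
\end{align*}
Let $h_v=\chi(v;p_v,r_v)$, where $\chi(v;p,r)$ is $2(v+1)r+2p(v+r-p)$ plus:
\[
\begin{array}{ll}
v^2+3v+2-4\lfloor r(r+1)/6\rfloor&\text{if }e=1,\\[2pt]
v^2-v+4-4\lfloor (r+1)(r+2)/6\rfloor-2\lceil (p+r)/2\rceil&\text{if }e=0.
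\end{array}
\]
Put also $h_v=0$ for $v<0$, and $h_0=1$ if $e=0$. Finally, let:
\[
c_v=\begin{cases}
6&\text{if }e=1\text{ and }r_v=\rho_v,\\
2&\text{if }e=1\text{ and }r_v=\rho_v-4,\\
1&\text{if }e=0\text{ and }v=1,\\
4&\text{if }e=0,\ v\ge2\text{ and }r_v=\rho_v,\\
0&\text{otherwise.}
\end{cases}
\]
None of these numbers involves $j$.

\begin{theorem}\label{G2}
Let $\Phi=G_2$, $k\ge2$, $j\ge-1$ and $d=4k+6j+e+1$. The minimal free resolution of $D_0(\A)$ is:
\[
0\to\bigoplus_{v\ge0}S(-d-v)^{s_v}\to\bigoplus_{v\ge0}S(-d-v)^{g_v}\to D_0(\A)\to0.
\]
Here $g_0=h_0$, and $g_1=h_1-3$ if $e=0$. The other multiplicities are:
\begin{align*}
g_{v+1}&=h_{v+1}-h_v-2(v+p_v+r_v+2e)+c_v&&(v\ge1-e),\\
s_v&=g_v-(h_v-3h_{v-1}+3h_{v-2}-h_{v-3})&&(v\ge0).
\end{align*}
\end{theorem}

The value $j=-1$ gives the extended Linial arrangements. The table lists the first cases, and the first terms for large $k$.
\[
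\begin{array}{c|l|l}
k&g_0,g_1,\ldots&s_0,s_1,\ldots\\ \hline
2&1,1,1&0,0,0,1\\
3&4,2&0,2,2\\
4&1,1,5&0,0,0,5\\
5&4,4,2&0,2,4,2\\
6&1,3,3,2&0,0,0,5,2\\
\text{large, odd}&6,20,20,20,20,\ldots&0,2,14,20,20,\ldots\\
\text{large, even}&1,3,21,24,24,\ldots&0,0,0,19,24,\ldots
\end{array}
\]

\begin{cor}\label{ranktwo}
The conjecture holds for every irreducible root system of rank two. For $\Phi=G_2$ and $k,j\ge0$, the bundles $T_\A$ and $T_\B(6)$ are isomorphic if and only if $k\le1$.
\end{cor}

The proof starts by adding and removing lines, as in \cite{AFV} and \cite{AF}. For $G_2$, counting intersection points leaves the ranks of certain maps undetermined. These ranks are governed by a constant attached to four points of the plane, and we need an estimate of this constant valid for every $j$.

\medskip

The natural next goal is the conjecture in every rank. It is false, even if one keeps to simply laced root systems.

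\begin{theorem}\label{E8}
Let $\Phi=E_8$, $k=4$ and $j\ge0$. Then $\pd D_0(\A)\ge4$, whereas {\rm iii)} predicts the value $3$.
\end{theorem}

We do not decide parts i) and ii) in rank at least three.

In \S\ref{prelim} we recall two exact sequences and compare them where two lines cross. Theorem \ref{G2} and Corollary \ref{ranktwo} are proved in \S\ref{resolution}, and Theorem \ref{E8} in \S\ref{projdim}.

\section{Preliminaries}\label{prelim}

\subsection{Logarithmic derivations}

Let $D(\A)$ be the module of derivations tangent to all hyperplanes of $\A$. Both $D_0(\A)$ and $\{\delta\in D(\A)\mid\delta(z)=0\}$ are complements to the multiples of the Euler derivation, and we identify them. Setting $z=1$, a section of $T_\A(t)$ is then a polynomial vector field of degree at most $t$, tangent to the affine hyperplanes of $\A$.

The module $D_0(\A)$ is reflexive, so it equals $\bigoplus_tH^0(T_\A(t))$. On $\P^2$ its projective dimension is at most one, and $T_\A$ is a vector bundle with $-c_1$ equal to the number of affine lines.

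We use Yoshinaga's theorem \cite{Y} in the following form. For $N\ge0$, the logarithmic bundles of $\A_{G_2}^{[-N,N]}$ and $\A_{G_2}^{[-N,N+1]}$ are respectively:
\[
\O(-6N-1)\oplus\O(-6N-5),\qquad\O(-6N-6)^2.
\]

\subsection{Adding and removing a line}

Let $\A$ consist of $H_\infty=\{z=0\}$ and $n$ affine lines, and let $Q$ be the product of the equations of the latter. Let $H=\{\alpha=0\}$ be an affine line with coordinate $t$. Let $R_H(t)$ be the monic polynomial with a simple root at each affine point where $H$ meets another line of $\A$, and put $n_H=\deg R_H$.

The next sequences are standard. See \cite[Proposition 5.1]{FV}, and \cite[\S2]{AF} for the maps. The quotient $Q|_H/R_H$ in the second one is Terao's polynomial.

\begin{prop}\label{standard}
If $H\in\A$, then $\phi_H(\delta)=\delta(t)|_H/R_H$ gives an exact sequence:
\[
0\to T_{\A\setminus H}(-1)\xrightarrow{\ \alpha\ }T_\A\xrightarrow{\phi_H}\O_H(-n_H)\to0.
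\]
If $H\notin\A$, then $\phi_H(\delta)=(\delta(\alpha)/Q)|_H\,R_H$ gives an exact sequence:
\[
0\to T_{\A\cup H}\to T_\A\xrightarrow{\phi_H}\O_H(n_H-n)\to0.
\]
\end{prop}

Vertical lines will have equation $x-x_0$ and coordinate $y$. Horizontal lines will have equation $y-y_0$ and coordinate $x$. For a product of linear factors, a star denotes its value at a given point after the vanishing factors are omitted.

\begin{lemma}\label{gluing}
Let $L$ and $M$ be the vertical and horizontal lines through an affine point $P$. In each case below, $\phi_M=K(P)\phi_L$ on the fibre of $T_\A$ at $P$.
\begin{enumerate}[a)]
\item If $L,M\in\A$ and a third line of $\A$ contains $P$, then $K(P)=R_L^*/R_M^*$.
\item If $L,M\notin\A$ and some line of $\A$ contains $P$, then $K(P)=-R_M^*/R_L^*$.
\item If $L$ is the only line of $\A$ through $P$, then $K(P)=R_L^*R_M^*/Q^*$.
\item If $M$ is the only line of $\A$ through $P$, then $K(P)=Q^*/(R_L^*R_M^*)$.
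\end{enumerate}
\end{lemma}

\begin{proof}
Take $P$ as the origin, and let $\delta$ be a local section. In case a), $\delta$ vanishes at $P$ and its linear part has three eigendirections, so it is a scalar. This scalar equals both $R_L^*\phi_L(\delta)(P)$ and $R_M^*\phi_M(\delta)(P)$.

In case b), the function $(x\delta(y)-y\delta(x))/Q$ is regular at $P$. Along $L$ its value at $P$ is $-\phi_L(\delta)(P)/R_L^*$, and along $M$ it is $\phi_M(\delta)(P)/R_M^*$.

In case c), both $R_L^*\phi_L(\delta)(P)$ and $Q^*\phi_M(\delta)(P)/R_M^*$ equal $\delta(y)(P)$. Case d) is symmetric.
\end{proof}

\section{The resolution in type $G_2$}\label{resolution}

We join $\A$ to a free arrangement by sliding two families of parallel lines. In each degree, we then locate an intermediate arrangement that has the same sections as $\A$ and no higher cohomology.

\subsection{Starting from a free arrangement}

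The positive roots of $G_2$ are $\alpha$, $3\alpha+2\beta$, and $\beta+i\alpha$ for $0\le i\le3$. Use the affine coordinates $x=\alpha$ and $y=k-3\alpha-2\beta$. Put:
\begin{gather*}
N=j+\kappa,\qquad w=2N+e+1=k+2j+1,\qquad I=\{-N,\ldots,N+e\},\\
G_n(t)=(t+n-1)(t+n-3)\cdots(t-n+1).
\end{gather*}
For $0\le p,r\le\kappa$, let $\A_{p,r}$ consist of $H_\infty$ and the $6w$ lines defined by:
\[
Q=\prod_{i\in I+p}(x-i)\prod_{i\in I+r}(y-i)\prod_{c=\pm1,\pm3}G_w(y+cx).
\]
Then $\A_{\kappa,\kappa}=\A$, and $\A_{0,0}$ is a translate of $\A_{G_2}^{[-N,N+e]}$. Set:
\[
E_{p,r}=T_{\A_{p,r}}(3w+p+r+2e-2).
\]
Thus $E_{\kappa,\kappa}=T_\A(d)$. By Yoshinaga's theorem, $E_{0,0}$ is $\O^2$ if $e=1$ and $\O\oplus\O(-4)$ if $e=0$.

Call an integer point $(x,y)$ \textit{odd} or \textit{even} according to the parity of $x+y+w$. No oblique line of $\A_{p,r}$ contains an even point.

\begin{lemma}\label{points}
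Let $s\in\Z$ with $|s|\le w$. Put $n=w+|s|$ and $n'=n-2\lfloor(n+1)/3\rfloor$. For $\A_{p,r}$ we have:
\begin{align*}
R_{\{x=s\}}&=G_{w+3|s|}(y)\prod_{i\in I+r,\ (s,i)\text{ even}}(y-i),\\
R_{\{y=s\}}&=\frac{G_n(x)\,G_n(3x)}{3^n\,G_{n'}(x)}\prod_{i\in I+p,\ (i,s)\text{ even}}(x-i).
\end{align*}
\end{lemma}

\begin{proof}
On $x=s$ the oblique lines cut four progressions of step $2$. Since $|s|\le w$, they merge into the set of roots of $G_{w+3|s|}$. On $y=s$ they cut the roots of $G_n(x)$ and of $G_n(3x)$, and the common roots are those of $G_{n'}(x)$. As $I+p$ and $I+r$ lie in $[-w,w]$, the odd points cut by the other lines have already been counted. The even ones are new.
\end{proof}

\subsection{Sliding vertical and horizontal lines}

For $v\in\Z$, write $\pi=\pi(p,r)$ and:
\[
a=a(p,r)=v+r-2p-\pi,\qquad b=b(p,r)=v+p-2\lceil(r-e)/3\rceil-\pi.
\]
Consider the following lines, of which $L$ and $M$ belong to $\A_{p,r}$ and the others do not:
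\begin{align*}
L&=\{x=N+e+p\},&L'&=\{x=p-N-1\},\\
M&=\{y=N+e+r\},&M'&=\{y=r-N-1\}.
\end{align*}

\begin{prop}\label{slide}
For $p\ge1$, respectively $r\ge1$, the maps $\phi$ give exact sequences:
\begin{gather*}
0\to E_{p-1,r}(v)\to E_{p,r}(v)\to\O_L(a)\oplus\O_{L'}(a)\to0,\\
0\to E_{p,r-1}(v)\to E_{p,r}(v)\to\O_M(b)\oplus\O_{M'}(b)\to0.
\end{gather*}
\end{prop}

\begin{proof}
If $e=1$, the products over even points in Lemma \ref{points} have $w/2$ factors. If $e=0$, they have $N+\pi$ factors for $L,M$ and $N+1-\pi$ factors for $L',M'$. Hence:
\begin{align*}
n_L-3w=3w-n_{L'}&=3p+\pi+2e-2,\\
n_M-3w=3w-n_{M'}&=r+2\lceil(r-e)/3\rceil+\pi+2e-2.
\end{align*}
Proposition \ref{standard} now gives the degrees $a$ and $b$. The kernel of $\phi_L$ is a twist of the bundle of $\A_{p,r}\setminus L$. On this kernel, $\phi_{L'}$ is the corresponding map for $\A_{p,r}\setminus L$. It is therefore surjective, with kernel $E_{p-1,r}(v)$. The second sequence is obtained in the same way.
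\end{proof}

The inclusions are multiplication by the equations of $L$ and $M$. They commute, so we view all $E_{p,r}$ as subsheaves of $E_{\kappa,\kappa}$. Summing along $(0,0)\to(0,r)\to(p,r)$, we find that the Euler characteristic of $E_{p,r}(v)$ is the number $\chi(v;p,r)$ of the introduction. Note that:
\begin{equation}\label{difference}
\chi(v+1;p,r)-\chi(v;p,r)=2(v+p+r+2e).
\end{equation}
Restricted to $H_\infty$, the two cokernels become the whole fibres of $E_{p,r}(v)$ at $x=z=0$ and at $y=z=0$. Hence:
\begin{equation}\label{infinity}
E_{p-i,r-l}|_{H_\infty}\text{ consists of the sections of }E_{p,r}|_{H_\infty}\text{ divisible by }x^iy^l.
\end{equation}

Write $\Gamma(p,r)=H^0(E_{p,r}(v))$. A \textit{linear relation} in this space is a triple of its elements with $z\delta_0+x\delta_1+y\delta_2=0$. If $\delta_1,\delta_2$ lie in a smaller $\Gamma(p',r')$, then so does $\delta_0$, because $E_{p,r}/E_{p',r'}$ has no $z$-torsion.

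\subsection{Two exceptional configurations}

For $v\ge1$, two cases will need more than Proposition \ref{slide}. We attach integers $\epsilon,\xi,\nu$ to each.
\begin{itemize}
\item[(A)] $e=0$ and $(p,r)=(5v-2s,9v-4s)\ne(1,1)$, with $s\in\{0,1,2\}$. Here $a=b=\pi=0$. Put $\epsilon=0$, $\xi=2v-1$, $\nu=4v-2s$.
\item[(B)] $e=1$ and $(p,r)=(5v,9v+1)$. Here $a=1$ and $b=0$. Put $\epsilon=\pm1$, $\xi=2v$, $\nu=4v$.
\end{itemize}
Let $x_1=N+e+p$, $y_1=N+r$, $\tau=\xi+\nu$ and $\sigma=\xi+3\nu$. In both cases $\nu$ is even, $1\le\xi\le\nu$, and:
\[
y_1-x_1=\nu,\qquad x_1+y_1=w+\sigma,\qquad3x_1-y_1=w+\tau.
\]
Since $y_1+|\epsilon|\le w$, we have $\sigma\le w-2$. Consider the points:
\begin{align*}
P_1&=(x_1,y_1+\epsilon),&P_2&=(x_1-w,y_1-w-\epsilon),\\
P_3&=(x_1,y_1-w),&P_4&=(x_1-w,y_1).
\end{align*}
The first two are odd and lie on the lines $y-x=\nu\pm\epsilon$ of $\A_{p,r}$. The last two are even. So they fall, in order, under the four cases of Lemma \ref{gluing}. Put:
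\[
\Theta_\epsilon=\frac{K(P_1)K(P_2)}{K(P_3)K(P_4)}.
\]

\begin{lemma}\label{estimate}
We have $|\Theta_0|<1$ in case {\rm(A)}, and $|\Theta_\epsilon|<w-\epsilon$ in case {\rm(B)}.
\end{lemma}

\begin{proof}
For integers $t\ge0$ put $\langle t\rangle=(t-1)!!$ and $\langle-t\rangle=\langle t\rangle^{-1}$, with $\langle0\rangle=\langle1\rangle=1$. For any integer $t$ and $n\ge0$:
\[
[n;t]:=|G_n^*(t)|=\langle n+t\rangle\langle n-t\rangle=\langle t+n\rangle/\langle t-n\rangle.
\]
At one of the four points $(x,y)$, let $X=|x|$, $Y=|y|$ and $n=w+Y$, and let $n'$ be as in Lemma \ref{points}. Let $\iota=1$ if $G_n(3x)=0$, and $\iota=0$ otherwise. Let $\mathcal X(x)$ be the product of the odd numbers among the $|x-i|$, $i\in I+p$. Define $\mathcal Y(y)$ likewise from $I+r$.

Lemmas \ref{gluing} and \ref{points} give $|\Theta_\epsilon|=U(P_1)V(P_3)/(U(P_2)V(P_4))$, where:
\begin{align*}
U&=3^{n-\iota}\,\frac{\mathcal Y(y)}{\mathcal X(x)}\cdot\frac{\langle w+3X-Y\rangle\,[n';X]}{\langle w-3X+Y\rangle\,[w+Y;X]},\\
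V&=3^{n}\,\mathcal X(x)\mathcal Y(y)\cdot\frac{\langle w-3X-Y\rangle\,[w-Y;X]\,[n';X]}{\langle w+3X+Y\rangle}.
\end{align*}
From the value of $r$ we find $n-n'=w+\tau$ at $P_1,P_4$, and $n-n'=w-\tau$ at $P_2,P_3$. This yields the following values, with upper signs for $P_1$ and $P_3$:
\[
\begin{array}{l|l}
\text{at }P_1,P_2&\text{at }P_3,P_4\\ \hline
3X-Y=w-\epsilon\pm\tau&3X+Y=2w\pm\tau\\
Y+X=w+\epsilon\pm\sigma&X-Y=\pm\sigma\\
Y-X=\epsilon\pm\nu&X+Y=w\mp\nu\\
n'+X=w+\epsilon\pm2\nu&n'+X=w\pm\xi\\
n'-X=\epsilon\mp\xi&n'-X=\mp2\nu
\end{array}
\]
The factors $3^n$ and $\mathcal X$ cancel, and the factors $3^{-\iota}$ contribute at most $3$. The factors $\mathcal Y$ cancel in case (A). In case (B) we have:
\begin{gather*}
\mathcal Y(y_1-1)=\mathcal Y(y_1)=(w-3)!!,\qquad\mathcal Y(y_1+1)=\mathcal Y(y_1-w+1)=(w-1)!!,\\
\mathcal Y(y_1-w)=\mathcal Y(y_1-w-1)=(w+1)!!,
\end{gather*}
so they contribute $w-\epsilon$. Therefore $|\Theta_\epsilon|\le3(w-\epsilon)^eF_1F_2F_3$, with:
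\[
F_1=\frac{[\sigma;w][\tau;2w-\epsilon]}{[\tau;w][\sigma;2w+\epsilon]},\quad
F_2=\frac{[2\nu;w+\epsilon][\xi;w]}{[\nu;w+\epsilon][\tau;3w]},\quad
F_3=\frac{[\tau;\epsilon][\nu;0]}{[\xi;\epsilon][2\nu;0]}.
\]

Pairing opposite factors gives $[\sigma;w]/[\tau;w]\le w^{2\nu}$. The $\tau$ largest factors of $[\sigma;2w+\epsilon]$ dominate those of $[\tau;2w-\epsilon]$, and its other $2\nu$ factors are at least $w$. So $F_1\le1$.

Likewise $[2\nu;w+\epsilon][\xi;w]/[\nu;w+\epsilon]\le(w+1)^\tau$, while each factor of $[\tau;3w]$ is at least $2(w+1)$. So $F_2\le2^{-\tau}\le1/8$. Finally:
\[
F_3=\prod_{i=1}^{\nu/2}\frac{(\xi+2i-1)^2-\epsilon^2}{(\nu+2i-1)^2}\le1.\qedhere
\]
\end{proof}

\begin{prop}\label{caseA}
In case {\rm(A)}, the inclusion $E_{p-1,r-1}(v)\subset E_{p,r}(v)$ induces isomorphisms in cohomology.
\end{prop}

\begin{proof}
The quotient $\mathcal Q$ is an extension of $\O_L\oplus\O_{L'}$ by $\O_M(-2)\oplus\O_{M'}(-2)$, so $h^0(\mathcal Q)=h^1(\mathcal Q)$. The four maps $\phi$ embed $\mathcal Q$ in $\O_L\oplus\O_{L'}\oplus\O_M\oplus\O_{M'}$. A section of $\mathcal Q$ is thus a quadruple of constants $(\lambda,\lambda',\mu,\mu')$. By Lemma \ref{gluing}:
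\begin{equation}\label{cycle}
\mu=K(P_1)\lambda=K(P_4)\lambda',\qquad\mu'=K(P_3)\lambda=K(P_2)\lambda'.
\end{equation}
Since $\Theta_0\ne1$, the section is zero.
\end{proof}

\begin{prop}\label{caseB}
In case {\rm(B)}, every linear relation in $\Gamma(p,r)$ lies in $\Gamma(p-1,r)$.
\end{prop}

\begin{proof}
For $i\in\{1,0,-1\}$, let $f_i$ and $f_i'$ be the maps $\phi$ of the lines $M_i=\{y=y_1+i\}$ and $M_i'=\{y=y_1-w+i\}$. We have $M_1=M$ and $M_1'=M'$. By Lemma \ref{points}, for $\delta\in\Gamma(p,r)$ the polynomials $f_i(\delta)$ and $f_i'(\delta)$ have degree at most $1-i$. We claim that, for some constants $A,B,C$:
\begin{equation}\label{expansion}
f_1(\delta)=A,\quad f_0(\delta)=Ax+B,\quad f_{-1}(\delta)=Ax^2+(2B-wA)x+C,
\end{equation}
and that the $f_i'(\delta)$ have the same form with $-w$ in place of $w$.

In a polynomial of total degree at most $t$, the coefficient of $x^t$ is constant and that of $x^{t-1}$ is affine in $y$. Apply this to $\delta(x)$, which restricts to $f_i(\delta)R_{M_i}$ on $M_i$. By Lemma \ref{points}, the sums $\varsigma_i$ of the roots of $R_{M_i}$ satisfy $\varsigma_1=\varsigma_{-1}=\varsigma_0-w/2$. Taking the second difference in $i$ gives \eqref{expansion}.

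For the $f_i'$, write $Q=Q_1\prod_{l\in I+r}(y-l)$. The polynomial $\delta(y)/\prod_l(y-l)$ restricts to $f_i'(\delta)Q_1/R_{M_i'}$ on $M_i'$. The first two coefficients of $Q_1$ in $x$ do not depend on $y$, and the roots of $R_{M_i'}$ also sum to $\varsigma_i$. The same argument proves the claim.

Now write the relation as $\delta_0+x\delta_1+(y-y_1-1)\delta_2=0$. Apply $f_1,f_0,f_{-1}$ in turn, then $f_1',f_0',f_{-1}'$, and use the claim. This gives $f_1(\delta_1)=f_1'(\delta_1)=0$ and:
\begin{equation}\label{four}
\begin{aligned}
f_0(\delta_1)&=f_1(\delta_2),&f_{-1}(\delta_1)(x)&=2f_0(\delta_2)(x-w),\\
f_0'(\delta_1)&=f_1'(\delta_2),&\quad f_{-1}'(\delta_1)(x)&=2f_0'(\delta_2)(x+w),
\end{aligned}
\end{equation}
where the right-hand polynomials are evaluated at $x\mp w$.

Since $a=1$, the relation forces $\phi_L(\delta_2)=\lambda$ and $\phi_{L'}(\delta_2)=\lambda'$ to be constants. By Lemma \ref{gluing} at $L\cap M$ and $L'\cap M'$, there are constants $\mu,\mu'$ with:
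\[
\phi_L(\delta_1)=\mu(y-y_1-1),\qquad\phi_{L'}(\delta_1)=\mu'(y-y_1+w-1).
\]
Write $K_i=K(P_i)$, with the sign of $\epsilon$ as a superscript. Lemma \ref{gluing} turns \eqref{four} into:
\begin{align*}
(w-1)K_4\mu'&=K_1^+\lambda,&-K_2^+\mu'&=K_3\lambda,\\
-(w+1)K_3\mu&=K_2^-\lambda',&-K_1^-\mu&=K_4\lambda'.
\end{align*}
A nonzero solution of the first row requires $|\Theta_1|=w-1$, and one of the second row requires $|\Theta_{-1}|=w+1$. Lemma \ref{estimate} excludes both. So $\phi_L$ and $\phi_{L'}$ kill $\delta_1$ and $\delta_2$.
\end{proof}

\subsection{Sections}

From now on a \textit{pair} is $(p,r)$ with $1-e\le p,r\le\kappa$. Pairs are ordered componentwise, and $o=(1-e,1-e)$ is the smallest.

\begin{lemma}\label{low}
For every pair, $H^0(E_{p,r}(-1))=0$, and $h^0(E_{p,r})=1$ if $e=0$. Moreover $H^2(E_{p,r}(v))=0$ for $v\ge-2$.
\end{lemma}

\begin{proof}
Take $v=-e$ and any $0\le p,r\le\kappa$, not both zero. If $r=0$, then $a<0$. If $r\ge1$ and $b\ge0$, then $p\ge(2r+e)/3>r/2$, so $p\ge1$ and $a<0$. Thus Proposition \ref{slide} always lowers $p$ or $r$ without changing $\Gamma$. Hence $H^0(E_{p,r}(-e))=H^0(E_{0,0}(-e))$, which gives the assertions on $H^0$. The last one follows by Serre duality, since $c_1(E_{p,r})=2(p+r+2e-2)\ge0$ for a pair.
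\end{proof}

\begin{define}
Fix $v\ge1-e$. A pair is \textit{admissible} if $a\ge0$, $b\ge0$, and it is not of type (A). It is \textit{acyclic} if $H^1(E_{p,r}(v))=0$.
\end{define}

The pair $o$ is admissible. Solving $a=b=\pi=0$ gives:
\begin{equation}\label{corners}
(p,r)=(5v+2e-2s,\ 9v+4e-4s),\qquad s\in\{0,1,2\}.
\end{equation}
For $e=0$ these are the pairs of type (A), together with $o$ when $v=1$.

\begin{lemma}\label{reduction}
Each pair has the same $\Gamma$ as some admissible pair below or equal to it. The largest admissible pair is $(p_v,r_v)$. In particular, $\Gamma(\kappa,\kappa)=\Gamma(p_v,r_v)$.
\end{lemma}

\begin{proof}
If $a<0$ then $p>1-e$, and if $b<0$ then $r>1-e$. So the first assertion follows from Propositions \ref{slide} and \ref{caseA}.

The function $a$ is strictly decreasing in $p$ and nondecreasing in $r$, while $b$ is nondecreasing in $p$. Fix $r=9v+4e-n$, and take the largest integer $p$ with $a\ge0$, ignoring the bound $\kappa$. Substitution gives:
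\[
b=2\lfloor n/3\rfloor-\lceil n/2\rceil\quad(e=1),\qquad b=2\lfloor n/3\rfloor+2\lfloor n/4\rfloor-n\quad(e=0).
\]
For $e=1$, we have $b\ge0$ exactly when $n\in\{0,3,4\}$ or $n\ge6$. For $e=0$, we have $b\ge0$ exactly when $n\in\{0,4,6,8,9,10\}$ or $n\ge12$. There the values $n=0,4,8$ give the points \eqref{corners}, and lowering $p$ at these points makes $b$ negative.

Hence admissible pairs have $r\le r_v$, and then $p\le p_v$ by the monotonicity of $a$. The pair $(p_v,r_v)$ is admissible by the above, unless the bound $\kappa$ lowers $p$. In that case $a>0$ and $b(\kappa,r_v)\ge b(r_v,r_v)\ge0$, so it is again admissible.
\end{proof}

The same calculation lists the admissible pairs with $r$ close to $\rho_v$, subject to $r\le\kappa$. For $e=1$, those with $r>9v-2$ are $(5v,9v)$, $(5v,9v+1)$ and $(5v+2,9v+4)$. For $e=0$, the only one with $r=\rho_v$ is $(5v-4,9v-6)$.

\subsection{Generators}

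Let $c(p,r)$ be the codimension of $S_1\Gamma(p,r)$ in $H^0(E_{p,r}(v+1))$. By Proposition \ref{slide}, acyclicity passes from $(p-1,r)$ to $(p,r)$ if $a(p,r)\ge-1$, and from $(p,r-1)$ to $(p,r)$ if $b(p,r)\ge-1$. By Lemma \ref{low}, the bundle of an acyclic pair is $(v+1)$-regular, and $h^0=\chi$ in degrees $v$ and $v+1$.

\begin{lemma}\label{steps}
Let $(p',r')\le(p,r)$ be acyclic pairs.
\begin{enumerate}[i)]
\item Suppose that $(p,r)$ is admissible, that the difference of the pairs is $(1,0)$, $(0,1)$, $(1,1)$ or $(0,2)$, and that all pairs between them are acyclic. If $c(p',r')=0$, then $c(p,r)=0$.
\item If all linear relations in $\Gamma(p,r)$ lie in $\Gamma(p',r')$, then:
\[
c(p,r)=c(p',r')+2(p-p'+r-r')-2\dim\bigl(\Gamma(p,r)/\Gamma(p',r')\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For i), put $\Gamma=\Gamma(p,r)$. The kernel of restriction to $H_\infty$ is $z\Gamma$, so it suffices to show that $S_1\Gamma$ maps onto $H^0(E_{p,r}(v+1)|_{H_\infty})$. By \eqref{infinity} and the hypotheses on $(p',r')$, the image contains the sections divisible by $x^{p-p'}y^{r-r'}$.

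If $p'<p$, then $(p-1,r)$ is acyclic and $a\ge0$, so $\Gamma$ spans the fibre at $x=z=0$. If $r'<r$, it likewise spans the fibre at $y=z=0$. In each of the four cases, $x\Gamma+y\Gamma$ therefore gives all sections modulo $x$, $y$, $xy$ or $y^2$ respectively.

For ii), the dimension of $S_1\Gamma$ grows three times as much as that of $\Gamma$, and we apply \eqref{difference}.
\end{proof}

\begin{prop}\label{corank}
Every admissible pair is acyclic, and $c(p_v,r_v)=c_v$.
\end{prop}

\begin{proof}
We use induction, assigning to each admissible $(p,r)\ne o$ a smaller admissible pair, its predecessor.

\smallskip
\textit{The case $e=1$.} The pair $o$ is acyclic with $c=0$. If $p\ge1$ and $b\ge1$, take the predecessor $(p-1,r)$. If $r\ge1$ and $a\ge1$, take $(p,r-1)$. Otherwise $a=b=0$, and the pair is in \eqref{corners}. For $s=0,1,2$ take respectively:
\[
(5v,9v+1),\qquad(5v-1,9v-2),\qquad(p-1,r-1).
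\]
From there, raising the first coordinate and then the second, one reaches $(p-1,r)$ by steps of degree $-1$. A step of degree $0$ then leads to $(p,r)$. This proves acyclicity.

For $s=2$ the pair $(p,r-1)$ is also acyclic, since $a(p,r-1)=-1$. So Lemma \ref{steps} i) gives $c=0$ for all admissible pairs with $r\le9v-2$. It also gives $c(0,1)=0$ when $v=0$. Three pairs remain, whenever they lie in our range.

For $v\ge1$, Proposition \ref{caseB} puts the linear relations of $\Gamma(5v,9v+1)$ in $\Gamma(5v-1,9v+1)$. This space equals $\Gamma(5v-1,9v-2)$ and has codimension $4$. So $c(5v,9v+1)=0$ by Lemma \ref{steps} ii).

The other two pairs are those with $s=0,1$. As $a=b=0$, applying the maps $\phi$ to a linear relation gives $\delta_2\in\Gamma(p-1,r)$ and $\delta_1\in\Gamma(p,r-1)$. The predecessor is the largest admissible pair strictly below $(p,r)$. By Lemma \ref{reduction}, the relation therefore lies in its space $\Gamma$, which has codimension $2$. Lemma \ref{steps} ii) gives $c(5v,9v)=2$ for $v\ge1$, and $c(5v+2,9v+4)=6$.

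\smallskip
\textit{The case $e=0$.} We begin with $o=(1,1)$. Let $\mathcal Q=E_{1,1}(1)/E_{0,0}(1)$. Lemma \ref{gluing} still applies at the four points where $L,L'$ meet $M,M'$, so the equations \eqref{cycle} give $h^1(\mathcal Q)=h^0(\mathcal Q)\le1$. The exact sequence
\[
0\to H^1(E_{1,1}(1))\to H^1(\mathcal Q)\to H^2(\O(1)\oplus\O(-3))\to0
\]
shows that $H^1(E_{1,1}(1))=0$. So $E_{1,1}$ is $2$-regular. Thus $o$ is acyclic for $v\ge1$, and $c(o)=0$ for $v\ge2$.

For $v=1$ we have $\dim\Gamma(o)=4$, so $\Gamma(o)=S_1\delta\oplus\R\delta'$, where $\delta$ spans $H^0(E_{1,1})$. By Lemma \ref{low}, $\delta$ vanishes on no curve, so $\delta$ and $\delta'$ are independent over $S$. Hence $c(o)=10-9=1$.

Now let $(p,r)\ne o$ be admissible. If $\pi=0$, then $a\equiv b\pmod 2$. We choose the predecessor as follows.
\begin{itemize}
\item If $\pi=1$, take $(p-1,r)$ or $(p,r-1)$, whichever is a pair.
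\item If $\pi=0$, $p\ge2$ and $b\ge2$, take $(p-1,r)$.
\item If $\pi=0$, $p\ge2$ and $b=1$, then $r\ge2$ and $a\ge1$. Take $(p-1,r-1)$.
\item If $\pi=0$, and $p=1$ or $b=0$, then $r\ge3$ and $a\ge2$. Take $(p,r-2)$.
\end{itemize}
All intermediate steps have degree at least $-1$. The chosen pair is admissible, except that in the last case it may be of type (A). This happens only when $(p,r)=(5v-4,9v-6)$ and $v\ge2$. Then we take instead the admissible pair $(5v-5,9v-9)$, which has the same cohomology by Proposition \ref{caseA}. This proves acyclicity.

The pair $(5v-4,9v-6)$ is never a predecessor. So for $v\ge2$, Lemma \ref{steps} i) gives $c=0$ at all other admissible pairs. For $v=1$ the only other admissible pair is $o$.

Finally, let $(p,r)=(5v-4,9v-6)$. Here $b=0$ and $b(p,r-1)=-1$, so $\Gamma(p,r-1)=\Gamma(p,r-2)$ has codimension $2$ in $\Gamma(p,r)$. In a linear relation, applying $\phi_M$ and $\phi_{M'}$ shows that $\delta_1$ lies in this subspace. By \eqref{infinity}, $\delta_1|_{H_\infty}$ is divisible by $y^2$, so $\delta_2$ vanishes at $y=z=0$. The constants $\phi_M(\delta_2)$ and $\phi_{M'}(\delta_2)$ are then zero, and the relation lies in the subspace. Lemma \ref{steps} ii), applied to the predecessor, gives $c=1$ if $v=1$ and $c=4$ if $v\ge2$.
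\end{proof}

\begin{proof}[Proof of Theorem \ref{G2}]
By Lemmas \ref{low} and \ref{reduction} and Proposition \ref{corank}, we have $\dim D_0(\A)_{d+v}=h_v$ for all $v$. For $v\ge1-e$, moreover:
\[
\dim S_1D_0(\A)_{d+v}=\chi(v+1;p_v,r_v)-c_v.
\]
By \eqref{difference}, the number of minimal generators of degree $d+v+1$ is $g_{v+1}$. The value of $g_0$, and that of $g_1$ when $e=0$, follow from Lemma \ref{low}. As the projective dimension is at most one, the Hilbert series determines the $s_v$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ranktwo}]
The cases $k\le1$ follow from \cite{Y}, and the types $A_2$ and $B_2$ from \cite{AFV} and \cite{AF}. Let $\Phi=G_2$ and $k\ge2$. Part i) follows from Theorem \ref{G2}. Part ii) holds because $T_\A$ has rank two and $c_1=-6w$.

The sections of $T_\A(d)$ come from $E_{0,0}$ if $e=0$. If $e=1$ they come from $E_{p_0,r_0}$, where $p_0\le r_0/2<\kappa$. So they all vanish on the line $\alpha=k+j$. These are the sections of least degree, so $T_\A$ does not split. This proves iii).

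In the same way, all sections of $T_\B(d+6)$ vanish on $\alpha=k+j+1$. At the generic point of that line, $T_\A(d)$ coincides with $E_{0,0}$, which has a nowhere vanishing section. Hence $T_\A\not\simeq T_\B(6)$.
\end{proof}

\section{Projective dimension in type $E_8$}\label{projdim}

We prove Theorem \ref{E8} by finding a stalk of $T_\A$ of projective dimension at least $4$.

\subsection{The local arrangement}

The roots of $E_8$ are the $\pm\e_i\pm\e_l$ and the vectors $\frac12(\pm,\ldots,\pm)$ with an even number of minus signs. Put:
\[
\omega=(0,0,0,0,0,2,2,2),\qquad\lambda=(0,1,2,3,-1,2,1,0).
\]
Every root $\gamma$ takes integer values on both vectors, and $|\gamma(\omega)|\le4$. Declare $\gamma$ positive if $\gamma(\omega)>0$, or if $\gamma(\omega)=0$ and its last nonzero coordinate is positive. All positive systems are conjugate, so this choice is harmless.

Let $P=(j+4)\lambda+\omega$. A positive root $\gamma$ satisfies $-j\le\gamma(P)\le j+4$ in exactly three cases.
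\begin{itemize}
\item $\gamma(\lambda)=0$. There are $16$ such roots. Six have integer coordinates. For the others, normalize the fourth sign to $+$. There are five choices of the signs in positions $2,3,5,6,7$, and each is completed in two ways.
\item $\gamma(\lambda)=1$ and $\gamma(\omega)=0$. These are the five roots $\e_4-\e_3$, $\e_2\pm\e_1$, $\e_5+\e_3$ and $\e_3-\e_2$.
\item $\gamma(\lambda)=-1$ and $\gamma(\omega)=4$. There is no such root.
\end{itemize}
Take $P$ as the origin, set $u_4=0$, and use the coordinates:
\begin{align*}
u_1&=\e_6-\e_3,&x_1&=\e_6-\e_4,\\
u_2&=\tfrac12(+,+,-,-,-,+,+,-),&x_2&=\tfrac12(-,-,-,-,-,+,+,-),\\
u_3&=\tfrac12(-,+,-,-,-,+,+,+),&x_3&=\tfrac12(+,-,-,-,-,+,+,+),\\
x_4&=x_1+\e_7-\e_2,&x_5&=x_1-\e_2-\e_5.
\end{align*}
The $16$ differences $u_i-u_l$ and $x_i-x_l$ with $i<l$ are roots vanishing on $\lambda$, so they account for the first case. Up to sign, the five roots of the second case are:
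\[
u_1-x_1,\quad u_2-x_2,\quad u_3-x_3,\quad t=x_2+x_3-x_4,\quad t'=t+x_1-x_5.
\]
Let $\C$ be the central arrangement of these $21$ hyperplanes, and let $R$ be the polynomial ring in the eight coordinates. The stalk of $T_\A$ at $P$ is the localization of the graded module $D(\C)$ at the origin. It therefore suffices to prove that $\pd_RD(\C)\ge4$.

\subsection{Removing two hyperplanes}

Let $\C'$ be obtained from $\C$ by removing $t=0$ and $t'=0$. Put:
\[
\mathfrak a=\prod_{i=1}^3(u_i,x_i),\qquad q=t^2+(x_1-x_2-x_3)t+x_2x_3,\qquad J=\mathfrak a+(q,tt').
\]

\begin{lemma}\label{sequence}
We have $\pd D(\C')\le3$, and there is an exact sequence:
\[
0\to D(\C)\to D(\C')\to R/(tt')\to R/J\to0.
\]
\end{lemma}

\begin{proof}
We use the classical basis $\sum_ix_i^l\,\partial/\partial x_i$ for the braid arrangement, see \cite{OT}. It shows that the derivations tangent to the first $16$ hyperplanes are those given by:
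\[
\delta(u_i)=f(u_i),\qquad\delta(x_i)=g(x_i),\qquad f\in TR[T],\ g\in R[T].
\]
Such a $\delta$ belongs to $D(\C')$ exactly when $h=g-f$ lies in the ideal:
\[
\tilde{\mathfrak a}=\bigcap_{i=1}^3(T-u_i,T-x_i)=\prod_{i=1}^3(T-u_i,T-x_i).
\]
So $(f,h)\mapsto\delta$ is a surjection $TR[T]\oplus\tilde{\mathfrak a}\to D(\C')$. Its kernel is defined by $\prod_{i\le4}(T-u_i)\mid f$ and $\prod_{i\le5}(T-x_i)\mid g$. Both products lie in $\tilde{\mathfrak a}$, so the kernel is isomorphic to $R[T]^2$, which is free over $R$. The ideal $\tilde{\mathfrak a}$ is resolved by the tensor product of three resolutions of length one. Hence $\pd D(\C')\le3$.

Next, consider:
\[
\psi=g(x_1)+g(x_2)+g(x_3)-g(x_4)-g(x_1+t).
\]
We have $\psi\equiv\delta(t)$ modulo $t$, and $\psi\equiv\delta(t')$ modulo $t'$. So $\psi$ defines a map $D(\C')\to R/(tt')$ with kernel $D(\C)$.

The triples $(x_1,x_2,x_3)$ and $(0,x_4,x_1+t)$ have the same sum. Their other elementary symmetric functions differ by $q$ and by $x_1x_2x_3\in\mathfrak a$. Hence $\psi-g(0)\in\mathfrak a+(q)$. As $g(0)=h(0)\in\mathfrak a$, the image lies in $J/(tt')$.

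Conversely, $f=g=T^2$ gives $\psi=-2q$. For any $h\in\tilde{\mathfrak a}$, the choice $f=h(0)-h$ gives $\psi=h(0)$. So the image is $J/(tt')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{E8}]
Write $R=R_0[t,t']$ with $R_0=\R[u_1,u_2,u_3,x_1,x_2,x_3]$, and view $\mathfrak a$ as an ideal of $R_0$. Its minimal resolution is a tensor product of three resolutions of length one. Hence $R_0/\mathfrak a$ has projective dimension $4$ and depth $2$. Its second local cohomology module $W$ at the origin is therefore nonzero.

Since $\mathfrak a$ and $q$ do not involve $t'$, there is an exact sequence:
\[
0\to R/(\mathfrak a,q,t)\xrightarrow{\ t'\ }R/J\to(R_0/\mathfrak a)[t]/(q)\to0.
\]
The right-hand term is free over $R_0/\mathfrak a$ with basis $1,t$. Its second local cohomology is thus $W\oplus tW$. The left-hand term is killed by $t$, so the connecting map vanishes on $tW\ne0$. Hence the second local cohomology of $R/J$ is nonzero. By the Auslander--Buchsbaum formula, $\pd R/J\ge8-2=6$.

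If $\pd D(\C)\le3$, then Lemma \ref{sequence} would give $\pd R/J\le5$. Therefore $\pd D(\C)\ge4$.
\end{proof}

\end{document}
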